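# Periodic solitons of the elliptic–elliptic Davey–Stewartson system: from the line soliton to the lump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groves, Sun and Wahlén constructed transversely periodic solitons of the focusing elliptic–elliptic Davey–Stewartson system near the line soliton, under a sign condition on the mean-flow coupling. We remove the sign condition and the smallness restriction. For all focusing elliptic–elliptic parameters, every period above the bifurcation period is the minimal period of a positive periodic soliton. These solitons converge along subsequences to fully localised ones as the period tends to infinity. When the local cubic term is focusing, the local branch extends to a continuous curve running from the line soliton to this limit.

## 1. Introduction and results

Consider
$$iA_t+\Delta A+(\gamma_1|A|^2+\gamma_2\phi_x)A=0,\qquad \gamma_3\phi_{xx}+\phi_{yy}=\gamma_3(|A|^2)_x. \tag{1}$$
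Throughout, $\gamma_1+\gamma_2=2$ and $\gamma_3>0$. Putting $A=e^{it}u(x,y)$ with $u$ real and eliminating $\phi$ gives
$$(1-\Delta)u=u\,K(u^2), \tag{2}$$
where $K$ is the Fourier multiplier with symbol
$$K(\xi,\eta)=\gamma_1+\gamma_2\frac{\gamma_3\xi^2}{\gamma_3\xi^2+\eta^2}=2-\gamma_2\frac{\eta^2}{\gamma_3\xi^2+\eta^2}.$$
The *line soliton* is $S(x)=\operatorname{sech}x$, with $\phi=\tanh x$.

Let $\Sigma_L=\mathbb R\times(\mathbb R/L\mathbb Z)$ and $\Sigma_\infty=\mathbb R^2$. A *periodic soliton* is a solution $u\in H^1(\Sigma_L)$, $L<\infty$, that depends on $y$. A *lump* is a positive solution $U\in H^1(\mathbb R^2)$. Solutions $u_j$ with periods $L_j\to\infty$ *converge to the lump* $U$ if $u_j\to U$ in $C^\infty_{\rm loc}$ and
$$\|u_j-U\|_{H^1(\mathbb R\times(-L_j/2,L_j/2))}\to0 .$$

### Previous results

Groves, Sun and Wahlén [1, Theorem 1.1] proved that, if $\gamma_2>0$, a local branch of periodic solitons bifurcates from $S$. Its members are close to $S$, and their periods are close to a single value $2\pi/\omega_0$. Using a criterion of Godey [2], they also proved linear instability of $S$ for periods near this value. Lumps were constructed variationally by Cipolatti [3]. Branches joining line solitons to lumps have been computed numerically [4]. To my knowledge, [1] is the best previous existence theorem for these periodic solitons when $\gamma_2\neq0$.

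For $\gamma_2=0$, equation (2) is the local cubic Schrödinger equation. There the global branch is due to Dancer [5], and the positive solutions decaying in one direction have recently been classified [6]. For $\gamma_2\ne0$ the kernel of $K$ changes sign, so the usual moving-plane and nodal arguments do not apply directly.

### New results

Let $X$ be the space of real functions in $H^2(\Sigma_{2\pi})$ that are even in each of the variables $(x,\theta)$. We identify $(k,u)\in(0,\infty)\times X$ with the function $u(x,ky)$ on $\Sigma_{2\pi/k}$. The critical wavenumber $k_0$ is defined in Lemma 3.1, and $L_0=2\pi/k_0$. For $\gamma_2>0$ it is the number $\omega_0$ of [1].

**Theorem 1.** *Let $\gamma_2\in\mathbb R$ be arbitrary.*

*(a) Near $(k_0,S)$, the solutions $(k,u)\in(0,\infty)\times X$ of (2) consist of the line $u=S$ and one analytic curve*
$$k(s)=k_0+O(s^2),\qquad u(s)=S+s\,v_0(x)\cos\theta+O(s^2),\qquad v_0\ne0 .$$

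*(b) For every $L>L_0$ there is a positive periodic soliton $u_L$ with minimal period exactly $L$. These can be chosen so that every sequence $L_j\to\infty$ has a subsequence along which $u_{L_j}$ converges to a lump.*

**Theorem 2.** *Let $\gamma_1>0$, that is, $-\infty<\gamma_2<2$. The half $s\ge0$ of the local curve extends to a continuous curve of solutions $(k(s),u(s))\in(0,\infty)\times X$, $0\le s<\infty$, with the following properties.*

*(a) For $s>0$, both $u(s)$ and its Fourier transform are strictly positive, and the minimal period is $L(s)=2\pi/k(s)$.*

*(b) $L(s)\to\infty$ as $s\to\infty$, while $\|u(s)\|_{H^m(\Sigma_{L(s)})}$ stays bounded for every $m$.*

*(c) Every sequence $s_j\to\infty$ has a subsequence along which $u(s_j)$ converges to a lump.*

For $\gamma_2>0$, Theorem 1(a) is essentially the theorem of [1]. Its extension to $\gamma_2<0$ is new, as are Theorems 1(b) and 2 for $\gamma_2\neq0$. For $\gamma_1\le0$ the solutions in Theorem 1(b) are obtained variationally, and we do not show that they are even or lie on one curve. We make no global uniqueness claim.

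### Method

We follow the branch inside the set of functions with positive Fourier transform. Two facts replace the nodal arguments. The linearised operator is nonnegative on odd functions (Lemma 4.1), which gives compactness. A subharmonic instability (Proposition 5.1) prevents the minimal period from dropping.

Fourier positivity has been used for solitary waves by Albert [7] and by Lenzmann and Sok [8]. The proof of Lemma 4.1(c) is modelled on the Stam–Blachman proof of the Fisher information inequality. The first case of Proposition 5.1 uses reflection positivity, in the spirit of Lopes and Mariş [9]. The continuation uses the analytic theory of Dancer and Buffoni–Toland [10].

## 2. Preliminaries

Write $z=(x,y)$, $\zeta=(\xi,\eta)$, $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$ and $k=2\pi/L$. The Fourier transform $\hat u(\zeta)=\int_{\Sigma_L}e^{-i\zeta\cdot z}u\,dz$ is defined on $\mathbb R\times k\mathbb Z$, or on $\mathbb R^2$ if $L=\infty$. We normalise the measure there so that $u=\int e^{i\zeta\cdot z}\hat u\,d\zeta$. For $L<\infty$ we also write
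$$u=\sum_n u_{[n]}(x)e^{inky}.$$
Put $\kappa_-=\min(2,\gamma_1)$ and $\kappa_+=\max(2,|\gamma_1|)$. Then $K(\zeta)\geq\kappa_-$ and $|K(\zeta)|\le\kappa_+$. The linearisation of (2) is
$$\mathcal L_u=1-\Delta-B_u,\qquad B_uv=K(u^2)v+2uK(uv).$$
The pairing $\langle\cdot,\cdot\rangle$ is that of $L^2$, and $\langle\mathcal L_uv,v\rangle$ is understood as a form on $H^1$.

**Basic properties of solutions.** Let $u\in H^1(\Sigma_L)$ solve (2). Then $uK(u^2)\in L^{4/3}\subset H^{-1/2}$, so $u\in H^{3/2}$. Since $H^r$ is an algebra for $r>1$, we get $u\in H^m$ for all $m$. The bounds depend only on $m$, on $\|u\|_{H^1}$ and on a lower bound for $L$.

The potential $K(u^2)$ tends to zero at infinity, so $u$ decays exponentially by comparison. In particular $\hat u$ is continuous. A nonzero nonnegative solution is positive by the strong maximum principle. From $\|u\|_{H^1}^2=\langle K(u^2),u^2\rangle$ we obtain
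$$\|u\|_\infty^2\ge1/\kappa_+\qquad\text{if }u\ne0. \tag{3}$$

To recover the mean flow, put $\rho=u^2$ and $\hat\phi=-i\gamma_3\xi(\gamma_3\xi^2+\eta^2)^{-1}\hat\rho$ for $\eta\ne0$. If $L<\infty$, also put $\phi_{[0]}(x)=\int_0^x\rho_{[0]}$. Then $\phi$ is smooth and bounded, and $(e^{it}u,\phi)$ solves (1).

**Lemma 2.1.** *Let $L_j\to\infty$.*

*(a) If $\rho_j$ is bounded in $L^2(\Sigma_{L_j})$ and $\rho_j\to\rho$ in $L^2_{\rm loc}(\mathbb R^2)$, then $K\rho_j\rightharpoonup K\rho$ in $L^2_{\rm loc}(\mathbb R^2)$.*

*(b) If solutions $u_j$ are bounded in $H^1(\Sigma_{L_j})$, a subsequence converges in $C^\infty_{\rm loc}$ to a solution $U\in H^1(\mathbb R^2)$, and $\|U\|_{H^1}\le\liminf\|u_j\|_{H^1}$. If $U>0$ and $\|u_j\|_{H^1}\to\|U\|_{H^1}$, then $u_j$ converges to the lump $U$.*

*Proof.* Any local weak limit $V$ of $K\rho_j$ lies in $L^2(\mathbb R^2)$ and satisfies
$$(\gamma_3\partial_x^2+\partial_y^2)V=(2\gamma_3\partial_x^2+\gamma_1\partial_y^2)\rho .$$
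Hence $V=K\rho$. Part (b) follows from (a), the uniform $H^m$ bounds, and the fact that weak convergence together with convergence of norms implies strong convergence. ∎

**One-dimensional kernels.** Let $G_a=(a^2-\partial_x^2)^{-1}$, which is convolution with $e^{-a|x|}/(2a)$. On the mode $e^{i\eta y}$ the operator $K$ acts as
$$K_\eta=2-\gamma_2F_\eta,\qquad F_\eta=a^2G_a\ \text{ with }a=|\eta|/\sqrt{\gamma_3},\qquad F_0=0 .$$
The symbol of $F_\eta$ increases with $|\eta|$. If $\gamma_2<0$, then $K_\eta$ is convolution with a positive measure. In that case, for $h\ge0$ and $0<\eta'\le\eta$, the kernel formula gives the pointwise inequalities
$$F_{\eta'}h\ge\frac{\eta'}{\eta}F_\eta h,\qquad K_{\eta'}h\ge\frac{\eta'}{\eta}K_\eta h. \tag{4}$$

Let $\mathcal H_\beta$ be the cone of bounded functions $H\ge0$ with $H(x')\le e^{\beta|x-x'|}H(x)$ for all $x,x'$. It is preserved by convolution with finite positive measures, and $\mathcal H_\beta\mathcal H_{\beta'}\subset\mathcal H_{\beta+\beta'}$. Also $S\in\mathcal H_1$, and $G_ah\in\mathcal H_a$ for bounded $h\ge0$.

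**Lemma 2.2.** *Fix $\eta>0$, and put $\beta=\langle\eta\rangle+2$ and $\Psi(r)=\langle r\rangle(\langle r\rangle+\beta)/r$.*

*(a) If $H\in\mathcal H_\beta$ and $0<\eta'\le\eta$, then*
$$\frac{\eta'}{\eta}\,G_{\langle\eta'\rangle}H\ge\frac{\Psi(\eta)}{\Psi(\eta')}\,G_{\langle\eta\rangle}H .$$

*(b) If $\eta^2>3$, then $\Psi'(\eta)>0$.*

*(c) If $\eta^2\ge7$, then $\Psi(\eta')\le\Psi(\eta)$ for $\eta/2\le\eta'\le\eta$.*

*Proof.* (a) For fixed $x$, the functions $J_\pm(r)=e^{\beta r}H(x\pm r)$ are nondecreasing. Hence
$$a(a+\beta)G_aH(x)=\frac12\sum_\pm\int_0^\infty e^{-r}J_\pm\Big(\frac r{a+\beta}\Big)dr$$
is nonincreasing in $a$. Compare $a=\langle\eta'\rangle$ with $a=\langle\eta\rangle$.

(b) Put $a=\langle r\rangle$ and $b=\langle\eta\rangle$. The sign of $\Psi'(r)$ is that of $a^3-2a-\beta$. At $a=b$ this equals $(b-2)(b+1)^2$.

(c) Since $a^3-2a$ increases for $a\ge1$, the maximum of $\Psi$ on an interval is attained at an endpoint. The inequality $\Psi(\eta/2)\le\Psi(\eta)$ reads
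$$\tfrac12(b^2+3)+(b+2)\sqrt{b^2+3}\le2b^2+2b .$$
For $b\ge\sqrt8$ it follows from $\sqrt{b^2+3}\le b+\frac12$ and $b^2-b-5\ge0$. ∎

## 3. Local bifurcation for all parameters

On $v(x)e^{i\eta y}$, the operator $\mathcal L_S$ acts as
$$\mathcal A_\eta=\langle\eta\rangle^2-\partial_x^2-\mathcal B_\eta=\mathcal A_0+\eta^2+2\gamma_2SF_\eta S,\qquad\mathcal B_\eta=2S^2+2SK_\eta S .$$
We restrict it to even functions and let $\lambda(\eta)$ be the bottom of its spectrum. Its essential spectrum is $[1+\eta^2,\infty)$. On even functions, the Pöschl–Teller operator $\mathcal A_0=1-\partial_x^2-6S^2$ has spectrum $\{-3\}\cup[1,\infty)$. The eigenvalue $-3$ is simple, with eigenfunction $S^2$.

**Lemma 3.1.** *There is $k_0>0$ such that $\lambda<0$ on $[0,k_0)$ and $\lambda>0$ on $(k_0,\infty)$. The kernel of $\mathcal A_{k_0}$ is spanned by one function $v_0$, and*
$$\langle(\partial_\eta\mathcal A_\eta)v_0,v_0\rangle>0\quad\text{at }\eta=k_0 .$$
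*If $\gamma_1>0$ we may take $\hat v_0>0$. If $\gamma_2<0$, then also $v_0>0$.*

*Proof.* The Hilbert–Schmidt norm of $SF_\eta S$ is $O(\eta)$ as $\eta\to0$. Thus $\lambda$ is continuous on $[0,\infty)$, with $\lambda(0)=-3$ and $\lambda(\eta)\to\infty$ as $\eta\to\infty$. It suffices to prove simplicity and the displayed inequality at every zero $\eta$ of $\lambda$. Then $\lambda'>0$ at every zero, so there is exactly one.

If $\gamma_2\ge0$, then $\mathcal A_\eta\ge\mathcal A_0$ gives simplicity, and $\partial_\eta\mathcal A_\eta\ge2\eta$.

Let $\gamma_2<0$. Testing with $S^2$ gives $0=\lambda(\eta)<\eta^2-3$. If $v\neq0$ is real and in the kernel, then $|v|$ also minimises the form. Hence $|v|=G_{\langle\eta\rangle}\mathcal B_\eta|v|>0$. The kernel is therefore spanned by one positive function $v$.

We have $v\in\mathcal H_{\langle\eta\rangle}$, so $H:=\mathcal B_\eta v\in\mathcal H_{\langle\eta\rangle+2}$. Put $C_r=G_{\langle r\rangle}\mathcal B_r$. By (4) and Lemma 2.2(a),
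$$C_{\eta'}v\ge\frac{\Psi(\eta)}{\Psi(\eta')}v\qquad(0<\eta'\le\eta),$$
with equality at $\eta'=\eta$. Hence $(\partial_\eta C_\eta)v\le-\delta v$, where $\delta=\Psi'(\eta)/\Psi(\eta)>0$ by Lemma 2.2(b). Since $\mathcal A_\eta=(\langle\eta\rangle^2-\partial_x^2)(1-C_\eta)$,
$$\langle(\partial_\eta\mathcal A_\eta)v,v\rangle=-\langle(\partial_\eta C_\eta)v,H\rangle\ge\delta\langle v,H\rangle>0 .$$

Finally, let $\gamma_1>0$. Since $\hat S>0$ and $K>0$, the operator $\mathcal B_{k_0}$ has a strictly positive kernel in Fourier variables. Replacing $\hat v_0$ by $|\hat v_0|$ shows, as above, that the continuous function $\hat v_0$ has no zeros. When $\gamma_2<0$ the two sign choices agree, because $\hat v_0(0)=\int v_0$. ∎

For $\gamma_2>0$, eliminating $\phi$ from the eigenvalue problem that defines $\omega_0$ in [1, §3] gives $\mathcal A_{\omega_0}v=0$. Thus $k_0=\omega_0$.

**Proof of Theorem 1(a).** In the variables $(x,\theta)$, define
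$$\mathcal F(k,u)=(1-\partial_x^2-k^2\partial_\theta^2)u-uK(u^2).$$
This maps $(0,\infty)\times X$ into the real $L^2$ functions that are even in each variable. It is real analytic, because $k^2n^2/(\gamma_3\xi^2+k^2n^2)$ is holomorphic in $k$ and bounded by $1$ when $\operatorname{Re}k^2>0$. The operator $B_u:H^2\to L^2$ is compact, so $\partial_u\mathcal F$ is Fredholm of index zero.

We have $\mathcal F(k,S)=0$ for all $k$. By Lemma 3.1, the kernel at $(k_0,S)$ is spanned by $v_0\cos\theta$, and the transversality condition holds. The analytic Crandall–Rabinowitz theorem [10, Theorem 8.3.1] gives the curve and its local uniqueness.

We parametrise the curve by $s=\ell(u-S)$, where $\ell(w)$ is the coefficient of the $L^2$ projection of $w$ onto $v_0\cos\theta$. The symmetry $\theta\mapsto\theta+\pi$ then gives $k(-s)=k(s)$. ∎

## 4. A priori estimates

In Sections 4–7 we assume $\gamma_1>0$, so that $\kappa_->0$. With $f=\hat u$, equation (2) reads
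$$\langle\zeta\rangle^2f=f*\big(K\cdot(f*f)\big). \tag{5}$$

Let $\mathcal P$ be the set of solutions $(k,u)\in(0,\infty)\times X$ such that

- $\hat u>0$ everywhere on $\mathbb R\times k\mathbb Z$, and
- if $\gamma_2<0$, also $u_{[n]}(x)>0$ for all $n$ and $x$.

We will use two consequences of the equation.

**(P1)** If a real solution has $f\ge0$ and $f(0)>0$, then $O=\{f>0\}$ is an open subgroup of the frequency group. Indeed, $O$ is open, symmetric and contains $0$, and (5) gives $O+O+O\subset O$. Thus $O=\mathbb R\times dk\mathbb Z$ for some integer $d\ge0$, or $O=\mathbb R^2$ if $L=\infty$.

**(P2)** If $\gamma_2<0$ and all $u_{[n]}\ge0$, then $u_{[n]}=G_{\langle nk\rangle}h_n$ with $h_n\ge0$. Hence $u_{[n]}\in\mathcal H_{\langle nk\rangle}$, and $u_{[n]}$ is either identically zero or strictly positive.

For $d\in\{0,2,3,\dots\}$, let $\Pi_d$ be the projection onto the modes $n\in d\mathbb Z$. Let $Z_d$ be its kernel in complex $H^1(\Sigma_L)$.

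**Lemma 4.1.** *Let $(k,u)\in\mathcal P$. Then:*

*(a) $u>0$;*

*(b) $\mathcal L_{\Pi_du}\ge0$ on $Z_d$;*

*(c) $\langle\mathcal L_uv,v\rangle\ge0$ for every real $v\in H^1(\Sigma_L)$ with $v(-z)=-v(z)$.*

*Proof.* We use Schur's test in the following form. Suppose $b(\zeta,\zeta')\ge0$ is symmetric, $h>0$, and $\int b(\zeta,\zeta')h(\zeta')d\zeta'\le\langle\zeta\rangle^2h(\zeta)$. Then
$$\iint b(\zeta,\zeta')|g(\zeta)||g(\zeta')|\le\int\langle\zeta\rangle^2|g|^2 .$$

(a) Let $V=K(u^2)$. Taking $b=\hat V(\zeta-\zeta')$ and $h=f$ gives $1-\Delta-V\ge0$. Since $u$ is in the kernel of this operator, so is $|u|$. Thus $|u|>0$ by the strong maximum principle, and $u(0)=\int f>0$.

(b) Put $q=\Pi_du$ and $w=u-q$, and expand $uK(u^2)$ in $q$ and $w$. Every term has nonnegative Fourier transform, and the part linear in $w$ is $B_qw$. Off $\mathbb R\times dk\mathbb Z$ we therefore have $\hat w>0$ and $\widehat{B_qw}\le\langle\zeta\rangle^2\hat w$. The Fourier kernel of $B_q$ is symmetric and nonnegative, so Schur's test applies on that set.

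(c) On the set $\zeta_1+\zeta_2+\zeta_3+\zeta_4=0$, consider the positive measure
$$d\nu=K(\zeta_1+\zeta_2)f(\zeta_1)f(\zeta_2)f(\zeta_3)f(\zeta_4)\,d\zeta_1d\zeta_2d\zeta_3 .$$
Since $K$ and $f$ are even, (5) shows that each of its four marginals is $\langle\zeta\rangle^2f^2d\zeta$.

Write $\hat v=ig$ with $g$ real, and put $r_i=g(\zeta_i)/f(\zeta_i)$. Then
$$\int r_i^2\,d\nu=\|v\|_{H^1}^2,\qquad\int r_1r_2\,d\nu=\int r_3r_4\,d\nu=-\langle K(u^2),v^2\rangle .$$
Each of the other four mixed products has integral $-\langle K(uv),uv\rangle$. Consequently
$$4\langle\mathcal L_uv,v\rangle=\int(r_1+r_2+r_3+r_4)^2\,d\nu\ge0. \qquad∎$$

**Proposition 4.2.** *There is $C=C(\gamma_1)$ such that every $(k,u)\in\mathcal P$ satisfies*
$$k+\|u\|_\infty+\|u\|_{H^1(\Sigma_L)}+\int_{\Sigma_L}\omega^2u^4\le C,\qquad\omega^2:=x^2+\frac{\sin^2ky}{k^2}. \tag{6}$$
*For each $\delta>0$, the set $\mathcal P\cap\{k\ge\delta\}$ is relatively compact in $(0,\infty)\times X$.*

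*Proof.* **Amplitude.** Let $M=\|u\|_\infty=u(0)=\int f$. By (5), $\int\langle\zeta\rangle^2f\le\kappa_+M^3$. Regarding $u$ as a periodic function on $\mathbb R^2$, we get
$$u(z)=\int\cos(\zeta\cdot z)f\,d\zeta\ge M-\tfrac12\kappa_+M^3|z|^2\ge M/2\quad\text{for }|z|\le r:=(\kappa_+M^2)^{-1/2}.$$
Let $\mathcal G(|z|)$ be the fundamental solution of $1-\Delta$ on $\mathbb R^2$. It is positive and decreasing, and it tends to infinity at the origin. Integrating $f\ge\kappa_-\langle\zeta\rangle^{-2}\widehat{u^3}$ and using $u>0$ gives
$$M\ge\kappa_-\int_{\mathbb R^2}\mathcal G\,u^3\ge\kappa_-\,\pi r^2\,\mathcal G(r)\frac{M^3}8=\frac{\pi\kappa_-}{8\kappa_+}\mathcal G(r)M .$$
Thus $r$ is bounded below, and $M\le C$.

**Wavenumber.** We have $\|K(u^2)\|_\infty\le\kappa_+\int f*f=\kappa_+M^2$. The function $u_y\ne0$ has zero mean in $y$, and $\mathcal L_uu_y=0$. Hence
$$(1+k^2)\|u_y\|_2^2\le\langle B_uu_y,u_y\rangle\le3\kappa_+M^2\|u_y\|_2^2 .$$

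**Localisation.** Let $\chi$ be bounded, Lipschitz and odd under $z\mapsto-z$. Lemma 4.1(c) and equation (2) give
$$0\le\langle\mathcal L_u(\chi u),\chi u\rangle=\int u^2|\nabla\chi|^2-2\langle K(\chi u^2),\chi u^2\rangle .$$
Therefore $2\kappa_-\int\chi^2u^4\le\int u^2|\nabla\chi|^2$. Apply this to $\chi=k^{-1}\sin ky$ and to truncations of $\chi=x$. Adding the results gives
$$\kappa_-\int\omega^2u^4\le\int u^2 .$$
The set $\{\omega\le R\}\subset\Sigma_L$ lies within distance $\pi R/2$ of the two points $(0,0)$ and $(0,L/2)$. Hence
$$\|u\|_{H^1}^2\le\kappa_+\int u^4\le CR^2M^4+\frac{\kappa_+}{\kappa_-R^2}\|u\|_2^2 .$$
Choosing $R^2=2\kappa_+/\kappa_-$ completes the proof of (6).

**Compactness.** A sequence in $\mathcal P\cap\{k\ge\delta\}$ is bounded in every $H^m$. By (6), its $L^4$ tails in $x$ are uniformly small. Along a subsequence, $k$ converges and $u$ converges in $L^4(\Sigma_{2\pi})$. Then $uK(u^2)$ converges in $L^{4/3}\subset H^{-1}$. So $u$ converges in $H^1$, and in $H^2$ by interpolation. ∎

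## 5. Subharmonic instability

**Proposition 5.1.** *Let $(k,u)\in(0,\infty)\times X$ be a solution with $\hat u\ge0$ and $\{\hat u>0\}=\mathbb R\times dk\mathbb Z$, where $d\ge2$. If $\gamma_2<0$, assume also that all $u_{[n]}\ge0$. Then $\mathcal L_u$ is not nonnegative on $Z_d$.*

*Proof.* **Case 1: $\gamma_2\ge0$.** The function $u$ is even in $y$ and has period $L'=L/d$. Thus $u_y$ vanishes on the lines $y\in L'\mathbb Z$, and the functions
$$v_j=u_y\,\mathbf 1_{\{jL'<y<(j+1)L'\}},\qquad j=0,\dots,d-1,$$
belong to $H^1(\Sigma_L)$.

Write $K=\gamma_1+\gamma_2E$, where $E$ has symbol $\gamma_3\xi^2/(\gamma_3\xi^2+\eta^2)$. For $i\ne j$,
$$\langle\mathcal L_uv_i,v_j\rangle=-2\gamma_2\langle E(uv_i),uv_j\rangle .$$
After Fourier transformation in $x$, the operator $E$ is convolution in $y$ with the $L$-periodisation of $\frac a2e^{-a|y|}$, where $a=\sqrt{\gamma_3}|\xi|$.

Let $\sigma(\xi,y)$, $|y|<L'/2$, be the transform in $x$ of $uu_y$ on one cell, with $y$ measured from the centre of the cell. It is odd in $y$ and is the same for every cell. Two cells whose centres are a distance $D\ge L'$ apart contribute
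$$\frac a2e^{-aD}\int e^{ay}\sigma\,dy\;\overline{\int e^{-ay}\sigma\,dy}=-\frac a2e^{-aD}\Big|\int\sigma\sinh(ay)\,dy\Big|^2\le0 .$$
Summing over periodic images and integrating in $\xi$ gives $\langle\mathcal L_uv_i,v_j\rangle\ge0$ for $i\ne j$. Since $\sum_jv_j=u_y\in\ker\mathcal L_u$, it follows that $\langle\mathcal L_uv_i,v_i\rangle\le0$. Thus $v=v_0-v_1\in Z_d$ satisfies $\langle\mathcal L_uv,v\rangle\le0$.

Suppose $\mathcal L_u\ge0$ on $Z_d$. Since $\mathcal L_u$ commutes with $\Pi_d$, we get $\mathcal L_uv=0$, so $v\in H^2$. The traces of $v_y$ on the two sides of $y=L'$ are $\pm u_{yy}(x,0)$, so they vanish. This contradicts $u_{yy}(0,0)=-\int\eta^2\hat u<0$.

For the remaining cases, put $p=dk$ and $\tau=1/d\le\frac12$. Write
$$u=\sum_n a_n(x)e^{inpy},\qquad\rho=u^2=\sum_n\rho_n(x)e^{inpy}.$$
By (P2), $0<a_n=a_{-n}\in\mathcal H_{\langle np\rangle}$.

**Case 2: $\gamma_2<0$ and $p^2\le7$.** Take $v=ue^{i\tau py}\in Z_d$. By (2),
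$$\langle\mathcal L_uv,v\rangle=\tau^2p^2\|u\|_2^2-2\langle K(\rho e^{i\tau py}),\rho e^{i\tau py}\rangle .$$
Set $\varphi_n(r)=\langle F_{rp}\rho_n,\rho_n\rangle$. This is nondecreasing in $r>0$, and $\varphi_n(r)/r$ is nonincreasing by (4). Since $0\le\rho_1\le\rho_0$, we also have $\varphi_0(\tau)\ge\varphi_1(\tau)\ge\tau\varphi_1(1)$. Therefore
$$\begin{aligned}\varphi_0(\tau)+\sum_{n\ge1}\big[\varphi_n(n+\tau)+\varphi_n(n-\tau)\big]&\ge\tau\varphi_1(1)+\sum_{n\ge1}\Big(2-\frac\tau n\Big)\varphi_n(n)\\&\ge\frac78\cdot2\sum_{n\ge1}\varphi_n(n).\end{aligned}$$
As $K_\eta=2+|\gamma_2|F_\eta$, this yields
$$\langle K(\rho e^{i\tau py}),\rho e^{i\tau py}\rangle\ge\tfrac78\langle K\rho,\rho\rangle=\tfrac78\|u\|_{H^1}^2 .$$
Hence $\langle\mathcal L_uv,v\rangle\le\frac74\big(\|u\|_2^2-\|u\|_{H^1}^2\big)<0$.

**Case 3: $\gamma_2<0$ and $p^2\ge7$.** With $n^+=\max(n,0)$, define
$$v=\sum_n n^+a_ne^{i(n-\tau)py},\qquad w=(1-\Delta)^{-1}B_uv=\sum_n w_ne^{i(n-\tau)py}.$$
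Both lie in $Z_d$ and have nonnegative coefficients. We claim that $w_n>na_n$ for $n\ge1$.

For a triple $\mathbf n=(n_1,n_2,n_3)$ with sum $n$, put $m=n_1+n_2$ and $H_{\mathbf n}=a_{n_3}K_{mp}(a_{n_1}a_{n_2})>0$. Equation (2) and inequality (4) give
$$a_n=\sum_{\mathbf n}G_{\langle np\rangle}H_{\mathbf n},\qquad w_n\ge\sum_{\mathbf n}c_{\mathbf n}\,G_{\langle(n-\tau)p\rangle}H_{\mathbf n},$$
where
$$c_{\mathbf n}=\begin{cases}n_3^+,&m\le0,\\ n_3^++(1-\tau/m)(n_1^++n_2^+),&m\ge1.\end{cases}$$
In the following three situations $c_{\mathbf n}\ge n$:

- If $m\le0$, then $c_{\mathbf n}=n_3\ge n$.
- If $m\ge1$ and $n_3<0$, then $c_{\mathbf n}\ge m-\tau\ge n$.
- If $m\ge1$, $n_3\ge0$ and $\min(n_1,n_2)<0$, then $n_1^++n_2^+\ge m+1$. So $c_{\mathbf n}\ge n+1-\tau-\tau/m\ge n$.

The kernel of $G_a$ decreases strictly with $a$. Each of these terms is therefore strictly larger than $nG_{\langle np\rangle}H_{\mathbf n}$.

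In the remaining terms all $n_i\ge0$, and $c_{\mathbf n}=n-\tau$. Convexity of $r\mapsto\langle r\rangle-1$ gives $\sum_i\langle n_ip\rangle\le\langle np\rangle+2$, so $H_{\mathbf n}\in\mathcal H_{\langle np\rangle+2}$. Lemma 2.2(a) and (c), with $\eta=np$ and $\eta'=(n-\tau)p$, give
$$(n-\tau)G_{\langle(n-\tau)p\rangle}H_{\mathbf n}\ge nG_{\langle np\rangle}H_{\mathbf n}.$$
This proves the claim.

The coefficients of $w-v$ and of $B_uw$ are nonnegative, and they are positive for $n\ge1$. Hence
$$\langle\mathcal L_uw,w\rangle=\langle B_u(v-w),w\rangle=-\langle w-v,B_uw\rangle<0. \qquad∎$$

## 6. The global curve

**Lemma 6.1.** *In $(0,\infty)\times X$ we have $\overline{\mathcal P}\subset\mathcal P\cup\{(k_0,S)\}$.*

*Proof.* Let $(k_j,u_j)\in\mathcal P$ converge to $(k,u)$. Then $u\ge0$ and $\hat u\ge0$, and $u\ne0$ by (3). If $\gamma_2<0$, also $u_{[n]}\ge0$. Since $\hat u(0)=\int u>0$, (P1) gives $\{\hat u>0\}=\mathbb R\times dk\mathbb Z$. If $d=1$, then $(k,u)\in\mathcal P$, using (P2).

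Otherwise $\Pi_du_j\to u$, and Lemma 4.1(b) gives $\mathcal L_u\ge0$ on $Z_d$. Proposition 5.1 forces $d=0$. Then $u$ is a positive, even, decaying solution of $u''=u-2u^3$, so $u=S$.

Nonnegativity on $Z_0$ gives $\lambda(k)\ge0$, that is, $k\ge k_0$. If $k>k_0$, then $\partial_u\mathcal F(k,S)$ is invertible. The implicit function theorem would then give $u_j=S$ for large $j$, which is false. ∎

**Lemma 6.2.** *The set $\mathcal P$ is relatively open in $\mathcal F^{-1}(0)$. It contains the local curve for small $s>0$.*

*Proof.* Let $(k_j,u_j)\to(k,u)$ be solutions, in one of two situations:

(i) $(k,u)\in\mathcal P$;

(ii) $(k_j,u_j)=(k(s_j),u(s_j))$ with $s_j\downarrow0$.

We must show that $(k_j,u_j)\in\mathcal P$ for large $j$. We work in the variables $(x,\theta)$, in which the $k_j$-dependent norms and multipliers converge.

Let $\mathsf T$ be the Fourier transform. If $\gamma_2<0$, run the argument a second time with $\mathsf Tu(x,n)=u_{[n]}(x)$. In both cases $\mathsf Tu$ is a real function on $\mathbb R\times\mathbb Z$. Moreover $\langle K(g_1g_2),g_3g_4\rangle$ is the integral of the product of the $\mathsf Tg_i$ against a positive measure.

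Let $D=\mathbb R\times\mathbb Z$ in situation (i), and $D=\mathbb R\times\{-1,0,1\}$ in situation (ii). On each compact subset of $D$ we have $\mathsf Tu_j>0$ for large $j$. To see this, note first that $\mathsf Tu_j\to\mathsf Tu$ uniformly. For the Fourier transform this follows from (2), because $(k,u)\mapsto uK(u^2)\in L^1$ is smooth. For the other transform it follows from Sobolev embedding. In situation (ii), the same reasoning shows that $s_j^{-1}\mathsf Tu_j(\cdot,\pm1)$ converges uniformly to a positive multiple of $\hat v_0$, respectively $v_0$. These are positive by Lemma 3.1.

Define $w_j$ and $\tilde u_j$ by
$$\mathsf Tw_j=\max(-\mathsf Tu_j,0),\qquad\mathsf T\tilde u_j=|\mathsf Tu_j| .$$
They are real $H^1$ functions, even in each variable. The sequence $\tilde u_j$ is bounded in $H^1$ and converges to $u$ in $L^2$, hence in $L^4$. A negative product of three real numbers has a negative factor, so
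$$\|w_j\|_{H^1}^2=-\langle u_j,w_j\rangle_{H^1}=-\langle u_jK(u_j^2),w_j\rangle\le\langle B_{\tilde u_j}w_j,w_j\rangle .$$

Suppose $w_j\ne0$ along a subsequence. Normalise so that $\|w_j\|_{H^1}=1$, and pass to a weak limit $w$. Then $\tilde u_jw_j\to uw$ and $w_j^2\rightharpoonup w^2$ in $L^2$. Hence
$$\|w\|_{H^1}^2\le1\le\langle B_uw,w\rangle .$$
So $w\ne0$ and $\langle\mathcal L_uw,w\rangle\le0$, while $\mathsf Tw=0$ on $D$. This is impossible in situation (i). In situation (ii) it contradicts $\lambda(nk_0)>0$ for $n\ge2$.

Thus $\mathsf Tu_j\ge0$ for large $j$. Since $\hat u_j$ is positive at $(0,0)$ and $(0,k_j)$, (P1) and (P2) give $(k_j,u_j)\in\mathcal P$. ∎

We use the following part of [10, Theorem 9.1.1].

**Analytic continuation theorem.** *Let $X,Y$ be real Banach spaces, and let $\mathcal U\subset\mathbb R\times X$ be open and contain $\mathbb R\times\{0\}$. Let $\Phi:\mathcal U\to Y$ be real analytic with $\Phi(\mu,0)=0$. Assume that:*

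- *$\partial_w\Phi$ is Fredholm of index zero at every zero of $\Phi$;*
- *at $(\mu_0,0)$ its kernel is one-dimensional and the Crandall–Rabinowitz transversality condition holds;*
- *$\mu$ is not constant on the local bifurcating curve;*
- *subsets of $\Phi^{-1}(0)$ that are bounded and closed in $\mathbb R\times X$ are compact.*

*Then the half $s\ge0$ of the local curve extends to a continuous curve $c:[0,\infty)\to\Phi^{-1}(0)$ such that:*

1. *the parameters $s$ at which $\partial_w\Phi(c(s))$ is not invertible have no accumulation point;*
2. *either $c(s)$ eventually leaves every compact subset of $\mathcal U$, or $c$ is periodic, with least period $T>0$;*
3. *if $c(s_1)=c(s_2)$ with $s_1\ne s_2$, and $\partial_w\Phi$ is invertible there, then $c$ is periodic and $s_1-s_2\in T\mathbb Z$.*

**Proof of Theorem 2(a) and (b).** Use the coordinates $w=u-S$ and $\mu=\log k+\ell(w)$, and put
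$$\Phi(\mu,w)=\mathcal F(e^{\mu-\ell(w)},S+w).$$
The derivative $\partial_w\Phi$ differs from $\partial_u\mathcal F$ by an operator of rank at most one, which vanishes when $w=0$. So the first two hypotheses hold. On the local curve $\mu=\log k_0+s+O(s^2)$, which gives the third.

By Proposition 4.2, bounded parts of the closed set $\overline{\mathcal P}\cup\{w=0\}$ are relatively compact. The zero set of a Fredholm map is locally compact. We may therefore cover $\overline{\mathcal P}\cup\{w=0\}$ by open balls whose closures meet $\Phi^{-1}(0)$ in compact sets, so that each bounded set meets only finitely many balls. Let $\mathcal U$ be their union. The fourth hypothesis holds on $\mathcal U$, and we obtain a curve $c$.

By Lemma 6.2, $c(s)\in\mathcal P$ for small $s>0$. Suppose that $c$ leaves $\mathcal P$. By openness there is a first exit time $s_*>0$, and $c(s_*)=(k_0,S)$ by Lemma 6.1.

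On $\mathcal P$ we have $\ell(u-S)>0$, since $\hat u$ and $\hat v_0$ are positive. By local uniqueness, for $s_1<s_*$ close to $s_*$ we have $c(s_1)=c(s_2)$ for some small $s_2\in(0,s_1)$. By property 1, we may choose $s_1$ so that $\partial_w\Phi(c(s_1))$ is invertible. Property 3 then makes $c$ periodic with $T<s_*$. But $c(T)=(k_0,S)\notin\mathcal P$, contradicting the definition of $s_*$.

Thus $c(s)\in\mathcal P$ for all $s>0$, and $c$ is not periodic. By property 2 it eventually leaves each compact set $\overline{\mathcal P}\cap\{k\ge\delta\}$, so $k(s)\to0$.

Positivity follows from Lemma 4.1(a), and the bounds follow from (6) and Section 2. The minimal period is $2\pi/k$ because $\hat u(\cdot,k)\ne0$. ∎

## 7. The limit of large period

The next proposition proves Theorem 2(c). Since $L(s)$ takes every value in $(L_0,\infty)$, it also completes Theorem 1(b) for $\gamma_1>0$.

**Proposition 7.1.** *If $(k_j,u_j)\in\mathcal P$ and $k_j\to0$, then a subsequence converges to a lump.*

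*Proof.* Let $z_j=(0,L_j/2)$. By (6) and Lemma 2.1, along a subsequence,
$$u_j\to U,\qquad u_j(\cdot+z_j)\to W\qquad\text{in }C^\infty_{\rm loc},$$
where $U,W\in H^1(\mathbb R^2)$ are even nonnegative solutions. By (3), $U(0)>0$, so $U$ is a lump.

The functions $u_j\pm u_j(\cdot+z_j)$ are positive definite, and hence so are $U\pm W$. Thus $g:=|\hat W|\le f:=\hat U$. By (P1), $f>0$ everywhere.

We show that $W=0$. Write
$$I(f_1,f_2,f_3,f_4)=\int_{\zeta_1+\dots+\zeta_4=0}K(\zeta_1+\zeta_2)\prod_i f_i(\zeta_i).$$
Equation (5) for $W$ and for $U$ gives
$$\int\langle\zeta\rangle^2gf\le I(g,g,g,f)\le I(f,f,g,f)=\int\langle\zeta\rangle^2gf .$$
Suppose $W\ne0$. Equality forces $g(\zeta_1)g(\zeta_2)=f(\zeta_1)f(\zeta_2)$ almost everywhere, so $g=f$. Since $\hat W$ is real, continuous and positive at $0$, we get $W=U$. Consequently $\Pi_2u_j\to U$ locally.

For real $\psi\in C_c^\infty(\mathbb R^2)$, regard $\psi_j=\psi-\psi(\cdot-z_j)$ as a function on $\Sigma_{L_j}$. It lies in $Z_2$. Lemmas 4.1(b) and 2.1(a) give
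$$0\le\langle\mathcal L_{\Pi_2u_j}\psi_j,\psi_j\rangle=2\langle\mathcal L_{\Pi_2u_j}\psi_j,\psi\rangle\longrightarrow2\langle\mathcal L_U\psi,\psi\rangle .$$
Thus $\mathcal L_U\ge0$, which contradicts $\langle\mathcal L_UU,U\rangle=-2\|U\|_{H^1}^2$. Hence $W=0$.

By (6), the integral of $u_j^4$ outside the discs of radius $R$ about $0$ and $z_j$ is $O(R^{-2})$, uniformly in $j$. Since $W=0$, it follows that $u_j\mathbf 1_{\{|y|<L_j/2\}}\to U$ in $L^4(\mathbb R^2)$. With Lemma 2.1(a), this gives
$$\|u_j\|_{H^1}^2=\langle K(u_j^2),u_j^2\rangle\to\langle K(U^2),U^2\rangle=\|U\|_{H^1}^2 .$$
Lemma 2.1(b) finishes the proof. ∎

## 8. The remaining parameters

If $\gamma_1\le0$, then $\gamma_2\geq2$. The following proposition therefore completes Theorem 1(b). For $0<L\le\infty$ and real $u$, put
$$Q(u)=\langle K(u^2),u^2\rangle,\qquad\Theta(L)=\sup\{Q(u):\|u\|_{H^1(\Sigma_L)}=1\}.$$
We have $0<\Theta(L)<\infty$. For positivity, test with $S$ if $L<\infty$, and with $\psi(x,\epsilon y)$ for small $\epsilon$ if $L=\infty$. Every nonzero solution has $\|u\|_{H^1}^2=Q(u)$, and hence
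$$\|u\|_{H^1}^2\ge1/\Theta(L). \tag{7}$$
We call a solution attaining equality a *ground state*.

**Proposition 8.1.** *Let $\gamma_2\ge0$. For each $L\in(L_0,\infty)$ there is a positive ground state $u_L$, and its minimal period is $L$. Translate $u_L$ so that its maximum is at the origin. Then every sequence $L_j\to\infty$ has a subsequence along which $u_{L_j}$ converges to a lump that is a ground state.*

*Proof.* **Existence.** We use the standard concentration-compactness argument. A maximising sequence $v_j$ is bounded away from zero in $L^4$. Summing the Sobolev inequality over unit strips gives
$$\|v\|_4^4\le C\|v\|_{H^1}^2\sup_{n\in\mathbb Z}\|v\|^2_{L^4(\{n<x<n+1\})}.$$
After translations in $x$, a subsequence therefore has a weak limit $v\ne0$.

Put $r_j=v_j-v$ and $\alpha=\|v\|_{H^1}^2\in(0,1]$. Then $vr_j\to0$ and $r_j^2\rightharpoonup0$ in $L^2$. With $\Theta=\Theta(L)$, it follows that
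$$\Theta=Q(v)+\lim Q(r_j)\le\Theta\big(\alpha^2+(1-\alpha)^2\big).$$
Thus $\alpha=1$, and $v$ and $|v|$ are maximisers. The function $u_L=\Theta^{-1/2}|v|$ solves (2) and is a positive ground state.

**Dependence on $y$.** The second variation at a maximiser gives $\langle\mathcal L_{u_L}h,h\rangle\ge0$ whenever $h$ is $H^1$-orthogonal to $u_L$. If $u_L$ were independent of $y$, it would equal $S$ after a translation. Since $k<k_0$, Lemma 3.1 gives $h=h_0(x)\cos ky$ with $\langle\mathcal L_Sh,h\rangle<0$. This $h$ is orthogonal to $S$, a contradiction.

**Minimal period.** Suppose $u_L$ has period $L/d$ with $d\ge2$. Then $\tilde u(x,y)=u_L(x,y/d)$ is $L$-periodic, and $\|\tilde u\|_{H^1}<\|u_L\|_{H^1}$. Since $K(\xi,\eta)$ is nonincreasing in $|\eta|$, we also have $Q(\tilde u)\ge Q(u_L)$. This contradicts maximality.

**Limit.** Applying Lemma 2.1(a) to compactly supported test functions gives $\liminf_{L\to\infty}\Theta(L)\ge\Theta(\infty)$. Hence
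$$\limsup_j\|u_{L_j}\|_{H^1}^2\le1/\Theta(\infty).$$
By Lemma 2.1(b) and (3), a subsequence converges locally to a lump $U$. By (7), $\|U\|_{H^1}^2\ge1/\Theta(\infty)$. So $U$ is a ground state and the norms converge. Lemma 2.1(b) gives the stated convergence. ∎
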